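# Which tight frames come from the Kaczmarz algorithm?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Szwarc proved that a Bessel sequence with bound 1 is generated by the Kaczmarz algorithm provided its first vector has norm one. Many standard tight frames contain no such vector. We allow the algorithm to start in the infinite past, and determine exactly which complete Bessel families it then generates, in a suitable order and in the same Hilbert space. They include all Parseval frames with $\sum\|g_i\|^2(1-\|g_i\|^2)=\infty$, and all Parseval Gabor and wavelet frames. For a prescribed order and norms bounded below, we obtain a necessary and sufficient condition of Szegő type. We also solve the one-sided problem for projections of arbitrary rank.

## 1. Background and results

Throughout, $H$ is a separable real or complex Hilbert space, with inner product linear in the first variable. We write $uv^*$ for the operator $x\mapsto\langle x,v\rangle u$. A family $(g_i)$ is *Bessel* if $\sum|\langle x,g_i\rangle|^2\le\|x\|^2$ for all $x$; thus the bound is 1 unless another is named. It is a *Parseval frame* if equality always holds, and *complete* if its span is dense.

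Given unit vectors $e_m,e_{m+1},\dots$, the Kaczmarz algorithm started at time $m$ is
$$x^{(m)}_{m-1}=0,\qquad x^{(m)}_n=x^{(m)}_{n-1}+\langle x-x^{(m)}_{n-1},e_n\rangle e_n. \tag{1}$$
Its *auxiliary sequence* is defined by
$$g^{(m)}_n=e_n-\sum_{j=m}^{n-1}\langle e_n,e_j\rangle g^{(m)}_j\qquad(n\ge m). \tag{2}$$

### Previous results

Kwapień and Mycielski [KM] showed that (1) converges to $x$ for every $x$ exactly when the auxiliary sequence is a Parseval frame; see also [HS, CT]. Szwarc solved the inverse problem.

**Theorem ([Sz]).** *Every Bessel sequence $(g_n)_{n\ge0}$ with $\|g_0\|=1$ is the auxiliary sequence of some sequence of unit vectors.*

To my knowledge this remains the most general realization theorem; see the recent account in [BHJ]. Aboud et al. [A+] and Berner and Weber [BW] realize certain non-tight frames, using a two-sequence variant of the algorithm or an equivalent norm. In those results $g_0$ lies outside the closed span of the other vectors. For a Parseval frame this again forces $\|g_0\|=1$.

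The hypothesis is restrictive, because a unit vector in a Bessel family is orthogonal to all the other members. For example, it excludes every equal-norm Parseval frame other than an orthonormal basis. It cannot be dropped while the algorithm has a first step, since $g_m^{(m)}=e_m$. We therefore also allow the algorithm to have no first step.

### New results

**Definition.** A sequence $(g_n)_{n\ge0}$ is *realizable* if it is the auxiliary sequence of unit vectors in $H$. A sequence $(g_n)_{n\in\mathbb Z}$ is *realizable* if there are unit vectors $(e_n)_{n\in\mathbb Z}$ in $H$ such that
$$\lim_{m\to-\infty}\|g_n^{(m)}-g_n\|=0\qquad\text{for every }n.$$

A two-sided realization of a complete sequence retains the usual identities (Proposition 5). With norm-convergent series,
$$g_n=e_n-\sum_{j<n}\langle e_n,e_j\rangle g_j,\qquad x_n:=\lim_{m\to-\infty}x_n^{(m)}=\sum_{j\le n}\langle x,g_j\rangle e_j. \tag{3}$$
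The $x_n$ obey the Kaczmarz recursion. They converge to $x$ for every $x$ exactly when $(g_n)$ is Parseval.

For a Bessel family $(g_i)_{i\in\mathcal I}$, the Gram matrix $G_{ij}=\langle g_j,g_i\rangle$ satisfies $0\le G\le I$ on $\ell^2(\mathcal I)$. Put
$$h_i=(I-G)^{1/2}\delta_i,\qquad\text{so that}\qquad\|h_i\|^2=1-\|g_i\|^2.$$
For a Parseval frame, $(h_i)$ is the Naimark complement. Divide the indices into short and long ones:
$$\mathcal S=\{i:\|g_i\|\le\tfrac12\},\qquad \mathcal L=\{i:\|g_i\|>\tfrac12\}.$$

**Theorem 1.** *A countably infinite complete Bessel family has a realizable enumeration, by $\mathbb N_0$ or by $\mathbb Z$, if and only if at least one of the following holds.*

- **(a)** *Some $g_i$ has norm one.*
- **(b)** *The linear space $X=\{x\in H:\sum_{i\in\mathcal S}|\langle x,g_i\rangle|<\infty\}$ has infinite algebraic codimension in $H$.*
- **(c)** *There are distinct $i_k\in\mathcal L$ with $h_{i_k}\ne0$ and $h_{i_k}/\|h_{i_k}\|\to0$ weakly.*

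*Under (b) or (c), the enumeration can be taken by $\mathbb Z$.*

The sufficiency of (a) is Szwarc's theorem. The sufficiency of (b) and (c), and the converse, are new.

**Corollary 2.** *A complete Bessel family with $\sum_i\|g_i\|^2(1-\|g_i\|^2)=\infty$ has a realizable enumeration by $\mathbb Z$. A Parseval frame without unit vectors has no realizable enumeration if $\dim H$ or the excess $\operatorname{rank}(I-G)$ is finite.*

Together with (a), the first assertion covers every Parseval frame with infinitely many vectors of the same nonzero norm. In particular it covers all Parseval Gabor and wavelet frames of $L^2(\mathbb R^d)$.

For a prescribed enumeration by $\mathbb Z$, let $M_n=\overline{\operatorname{span}}\{h_j:j\le n\}$. Call the sequence *regular* if $\bigcap_nM_n=\{0\}$.

**Theorem 3.** *Let $(g_n)_{n\in\mathbb Z}$ be a complete Bessel sequence. If it is realizable, it is regular. Conversely, it is realizable in each of the following cases.*

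- **(i)** *It is regular and $\liminf_{n\to-\infty}\|g_n\|>0$.*
- **(ii)** *The sequence $(g_n)_{n\le0}$ has a Bessel bound $\beta<1$, and $\sum_{n\le0}\|g_n\|^2=\infty$.*

Our last result keeps Szwarc's one-sided setting and removes the restriction to rank one. Let $A_n\ge0$ $(n\ge0)$ be operators with $\sum A_n\le I$, and put $R_n=I-\sum_{j=0}^nA_j$, with $R_{-1}=I$. Since $A_n\le R_{n-1}$, there is a unique positive contraction $C_n$ on $\overline{\operatorname{ran}}\,R_{n-1}$ with $A_n=R_{n-1}^{1/2}C_nR_{n-1}^{1/2}$.

**Theorem 4.** *There are orthogonal projections $P_n$ on $H$ such that*
$$A_n=T_{n-1}^*P_nT_{n-1},\qquad\text{where }T_{-1}=I,\quad T_n=(I-P_n)T_{n-1},$$
*if and only if*
$$\operatorname{rank}(C_n-C_n^2)\le\sum_{j=0}^{n-1}\dim\ker(I-C_j)\qquad\text{for all }n\ge0.$$
*Here ranks and dimensions may be infinite.*

The condition holds whenever $A_0$ is a projection and $\operatorname{rank}A_n\le\operatorname{rank}A_0$ for all $n$. Szwarc's theorem corresponds to $A_n=g_ng_n^*$. The forward problem for such products is studied in [JST], and a related finite-dimensional problem for quantum measurements in [WY].

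## 2. Preliminaries

Put $Q_n=I-e_ne_n^*$ and $T_n^{(m)}=Q_n\cdots Q_m$, with $T^{(m)}_{m-1}=I$. Then $x-x_n^{(m)}=T_n^{(m)}x$, and induction gives
$$g_n^{(m)}=T_{n-1}^{(m)*}e_n,\qquad T_n^{(m)}=I-\sum_{j=m}^ne_jg_j^{(m)*}. \tag{4}$$

**Proposition 5.** *Suppose $(e_n)_{n\in\mathbb Z}$ realizes a complete sequence $(g_n)$. Then $T_n^{(m)}$ converges strongly, as $m\to-\infty$, to a contraction $T_n$ with $T_n^*e_n=0$. Moreover $T_n\to I$ strongly as $n\to-\infty$, the identities (3) hold, and*
$$\|x-x_n\|^2=\|x\|^2-\sum_{j\le n}|\langle x,g_j\rangle|^2.$$

*Proof.* The $e_k$ are complete, since their closed span contains every $g_n$. By (4), $T_n^{(m)*}-T_k^{(m)*}$ converges in norm for fixed $n,k$. As $T_k^{(m)*}e_k=0$, the vectors $T_n^{(m)*}e_k$ converge. Hence $T_n^{(m)*}$ converges strongly to a contraction, which we call $T_n^*$. In the limit,
$$T_n=T_n^{(m)}T_{m-1},\qquad T_{n-1}^*e_n=g_n,\qquad T_n^*e_n=0.$$
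Thus $T_{m-1}^*g_n^{(m)}=g_n$, and so
$$\|T_{m-1}^*g_n-g_n\|\le\|g_n-g_n^{(m)}\|\to0.$$
By completeness, $T_m^*\to I$ strongly as $m\to-\infty$. The contractions $T_m$ then tend to $I$ weakly, hence strongly. Consequently
$$\|T_n^{(m)}x-T_nx\|\le\|x-T_{m-1}x\|\to0.$$
The remaining assertions follow by telescoping $T_{j-1}-T_j=e_jg_j^*$, its adjoint, and $\|T_{j-1}x\|^2-\|T_jx\|^2=|\langle x,g_j\rangle|^2$. ∎

The next lemma is the inductive step of [Sz], in a form that does not need the Fredholm alternative.

**Lemma 6.** *Suppose $gg^*\le T^*T$ and $T^*u=0$ for a unit vector $u$. Then $T^*e=g$ for some unit vector $e$. The operator $T'=(I-ee^*)T$ satisfies $T'^*T'=T^*T-gg^*$ and $T'^*e=0$.*

*Proof.* The functional $Tx\mapsto\langle x,g\rangle$ is well defined and has norm at most 1. Let $y\in\overline{\operatorname{ran}}\,T$ represent it, and take $e=y+\sqrt{1-\|y\|^2}\,u$. The identities for $T'$ follow at once. ∎

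We also use the matrix formalism of [HS, Sz]. Lower triangular $\mathbb Z\times\mathbb Z$ matrices with unit diagonal can be multiplied and inverted using only finite sums. These operations commute with restriction to an interval.

Let $K$ be the lower triangular matrix with $K_{ij}=\langle e_j,e_i\rangle$ for $i\ge j$. Put $U=I-K^{-1}$, which is strictly lower triangular. Then (2) says
$$e_n=\sum_{j=m}^n\overline{K_{nj}}\,g_j^{(m)},\qquad g_n^{(m)}=e_n-\sum_{j=m}^{n-1}\overline{U_{nj}}\,e_j. \tag{5}$$
The Gram matrix of $(e_n)$ is $K+K^*-I$. After restricting $K$ and $U$ to any finite interval, we have
$$(I-U)(K+K^*-I)(I-U)^*=I-UU^*. \tag{6}$$
Therefore
$$\langle g_k^{(m)},g_i^{(m)}\rangle=\delta_{ik}-\sum_{j\ge m}U_{ij}\overline{U_{kj}}\qquad(i,k\ge m). \tag{7}$$

## 3. Necessity in Theorems 1 and 3

Let $(g_n)_{n\in\mathbb Z}$ be complete and realizable. Letting $m\to-\infty$ in (7) shows that the rows of $U$ lie in $\ell^2$ and that
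$$\langle h_k,h_i\rangle=\sum_jU_{ij}\overline{U_{kj}}.$$
So $h_i\mapsto(\overline{U_{ij}})_j$ extends to a linear isometry. It maps $M_n$ into the sequences supported on $(-\infty,n)$. Hence $\bigcap M_n=\{0\}$, which is the necessity in Theorem 3.

For Theorem 1, a realizable enumeration by $\mathbb N_0$ gives (a). Suppose there is one by $\mathbb Z$ and that (a), (b), (c) all fail.

If infinitely many negative $n$ belonged to $\mathcal L$, the corresponding vectors $h_n/\|h_n\|$ would have a weakly convergent subsequence. Its limit would lie in $\bigcap M_n=\{0\}$, giving (c). So all sufficiently negative $n$ belong to $\mathcal S$.

The space $X$ is complete in the norm $\|x\|+\sum_{\mathcal S}|\langle x,g_i\rangle|$. A bounded operator between Banach spaces whose range has finite codimension has closed range. Applied to the inclusion $X\to H$, this shows that $X$ is closed and that the two norms on it are equivalent.

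Thus $x\mapsto(\langle x,g_i\rangle)_{i\in\mathcal S}$ is bounded from the Hilbert space $X$ into $\ell^1$. It is compact, because weakly convergent sequences in $\ell^1$ converge in norm (Schur's theorem). Compact subsets of $\ell^1$ have uniformly small tails, so (3) gives
$$\|(I-T_n)|_X\|\le\sup_{x\in X,\ \|x\|\le1}\ \sum_{j\le n}|\langle x,g_j\rangle|\longrightarrow0\qquad(n\to-\infty).$$
On the finite-dimensional space $X^\perp$, the strong convergence $T_n\to I$ is also uniform. Hence $\|I-T_n\|\to0$, and some $T_n$ is invertible. This contradicts $T_n^*e_n=0$. ∎

## 4. Sufficiency in Theorem 3

As in the second proof in [Sz], we start from a triangular factorization of $I-G$. On $\mathbb Z$ there are two additional difficulties. The sums in (5) must converge as $m\to-\infty$, and the unit vectors must lie in the closed span of the limits. We obtain both properties by inserting random signs.

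**Step 1: a common estimate.** Let $d_i=\operatorname{dist}(h_i,M_{i-1})$. We claim that in both cases the sequence is regular, and that there are $n_0$ and $C\ge1$ with
$$1-d_i^2\le C\|g_i\|^2\quad(i\le n_0),\qquad\sum_{i\le n_0}\|g_i\|^2=\infty. \tag{8}$$
This is clear in case (i). In case (ii), $(h_j)_{j\le0}$ is a Riesz sequence with lower bound $1-\beta$, which gives regularity. Since $\langle h_i,h_j\rangle=-\langle g_i,g_j\rangle$ for $i\ne j$, we also have, for $i\le0$,
$$1-d_i^2=\|g_i\|^2+\|P_{M_{i-1}}h_i\|^2\le\|g_i\|^2+\frac1{1-\beta}\sum_{j<i}|\langle g_i,g_j\rangle|^2\le\frac{\|g_i\|^2}{1-\beta}.$$

**Step 2: random unit vectors.** Let $u_j$ be a unit vector spanning $M_j\ominus M_{j-1}$, or $0$ if that space is trivial. By regularity, $h_i=\sum_{j\le i}\langle h_i,u_j\rangle u_j$. So the strictly lower triangular matrix $W_{ij}=\langle u_{j+1},h_i\rangle$ satisfies
$$WW^*=I-G,\qquad|W_{i,i-1}|=d_i.$$
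In particular $W$ is a contraction.

Let $(\omega_j)_{j\in\mathbb Z}$ be independent uniform signs. Put $U_{ij}=W_{ij}\omega_j$ and $K=(I-U)^{-1}$. Then $UU^*=I-G$ and
$$K_{ij}=\sum_{i=i_0>i_1>\dots>i_r=j}\ \prod_{t=1}^rW_{i_{t-1}i_t}\,\omega_{i_t}. \tag{9}$$
Thus $K_{ij}$ depends only on $\omega_j,\dots,\omega_{i-1}$.

By (6), $K+K^*-I$ is positive semidefinite, and its diagonal entries are 1. It is therefore the Gram matrix of a complete sequence of unit vectors $(f_n)$ in some Hilbert space $\mathcal F_\omega$. All norms below are determined by this matrix, so they are measurable in $\omega$.

**Step 3: convergence.** We claim that for deterministic $a\in\ell^2(\mathbb Z)$, the series $\sum_{j\le n}a_j\omega_jf_j$ converges almost surely, and
$$\mathbb E\Big\|\sum_{j\le n}a_j\omega_jf_j\Big\|^2\le\sum_{j\le n}|a_j|^2. \tag{10}$$
Fix $m$ and put $Y_k=\|\sum_{j=m}^ka_j\omega_jf_j\|^2$. By (9),
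$$Y_k=Y_{k-1}+|a_k|^2+\omega_k\psi_k,$$
where $\psi_k$ depends only on $\omega_m,\dots,\omega_{k-1}$. So $(Y_k)$ is a nonnegative submartingale with $\mathbb EY_k=\sum_{j=m}^k|a_j|^2$. Apply Doob's maximal inequality and the triangle inequality, and let $m\to-\infty$. This gives
$$\mathbb P\Big(\sup_{k\le l\le n}\Big\|\sum_{j=k}^la_j\omega_jf_j\Big\|>2\varepsilon\Big)\le\varepsilon^{-2}\sum_{j\le n}|a_j|^2.$$
The supremum is monotone in $n$, so it tends to $0$ almost surely as $n\to-\infty$. This proves convergence, and Fatou's lemma gives (10).

Let $\gamma_n^{(m)}$ be the auxiliary sequences of $(f_n)$. By (5) and the claim, almost surely
$$\gamma_n^{(m)}\longrightarrow\gamma_n:=f_n-\sum_{j<n}\overline{W_{nj}}\,\omega_jf_j$$
in norm for all $n$. By (7), the Gram matrix of $(\gamma_n)$ is $G$.

**Step 4: completeness.** By (5),
$$r_{n,m}:=f_n-\sum_{j=m}^n\overline{K_{nj}}\,\gamma_j=\sum_{l<m}\overline{b_l}\,\omega_lf_l,\qquad\text{where }b_l=\sum_{j=m}^nK_{nj}W_{jl}.$$
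The $b_l$ depend only on $\omega_m,\dots,\omega_{n-1}$. The Gram matrix of $(\omega_lf_l)_{l<m}$ depends only on earlier signs. So we may apply (10) conditionally. Distinct paths in (9) that start at $n$ carry distinct products of signs, and these products are orthonormal. Hence
$$\mathbb E\|r_{n,m}\|^2\le\sum_{l<m}\mathbb E|b_l|^2=\sum_{n=i_0>\dots>i_r\ge m>l}|W_{i_0i_1}|^2\cdots|W_{i_{r-1}i_r}|^2\,|W_{i_rl}|^2. \tag{11}$$

Consider the Markov chain on $\mathbb Z$ that moves from $i$ to $j<i$ with probability $|W_{ij}|^2$. It dies at $i$ with the remaining probability, which is $1-\|h_i\|^2=\|g_i\|^2$. The right side of (11) is the probability that the chain started at $n$ reaches $(-\infty,m)$ alive. As $m\to-\infty$, this decreases to the probability $q_n$ of never dying.

Call a step *exceptional* if it is anything other than a move $i\to i-1$; death counts as exceptional. Start at $n\le n_0$. By (8), the probability that no exceptional step occurs is
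$$\prod_{i\le n}d_i^2\le\prod_{i\le n}(1-\|g_i\|^2)=0.$$
Given that the first exceptional step occurs at $i$, it is a death with probability $\|g_i\|^2/(1-d_i^2)\ge1/C$. So $q=\sup_{n\le n_0}q_n$ satisfies $q\le(1-1/C)q$, and $q=0$. A chain that never dies eventually enters $(-\infty,n_0]$, so $q_n=0$ for every $n$.

By (11), almost surely every $f_n$ lies in the closed span of the $\gamma_j$. Fix such an $\omega$. The complete sequences $(\gamma_n)$ in $\mathcal F_\omega$ and $(g_n)$ in $H$ have the same Gram matrix. So a unitary $V:\mathcal F_\omega\to H$ maps each $\gamma_n$ to $g_n$, and the vectors $e_n=Vf_n$ realize $(g_n)$. ∎

## 5. The square-summable case

Theorem 3 does not apply to a past whose norms are square-summable. For that case we use a different construction.

**Proposition 7.** *If (b) holds and $\sum_{i\in\mathcal S}\|g_i\|^2<\infty$, there is a realizable enumeration by $\mathbb Z$.*

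We add one dimension to $H$, and arrange the short vectors into blocks that act almost as rotations through a right angle. The infinite product of these rotations is a shift, which absorbs the extra dimension. The two lemmas below adapt the rounding and greedy rearrangement arguments from the theory of the Lévy–Steinitz theorem; see [KK].

### Choosing the blocks

**Lemma 8.** *Assume the hypotheses of Proposition 7. Let $E\subset\mathcal S$ be finite, let $L\subset H$ be a finite-dimensional subspace, and let $\varepsilon>0$. Then there are a finite set $F\subset\mathcal S\setminus E$, unimodular scalars $z_i$, and a unit vector $b\perp L$ such that*
$$\sum_{i\in F}\|g_i\|^2\le\varepsilon^2,\qquad\Big\|\sum_{i\in F}z_ig_i-\frac\pi2b\Big\|\le\varepsilon.$$

*Proof.* Enlarge $E$ so that $\sum_{\mathcal S\setminus E}\|g_i\|^2\le\varepsilon^2/4$. Let $Z$ be the closure of the set of finite sums $\sum c_ig_i$ with $i\in\mathcal S\setminus E$ and $|c_i|\le1$. This set is closed, convex and balanced. Hence $\Lambda=\{y:ty\in Z\text{ for all }t>0\}$ is a closed subspace, and $Z+\Lambda=Z$.

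We claim that there is a weakly null sequence of unit vectors $w_k$ with $\frac\pi2w_k\in Z$. This is clear if $\dim\Lambda=\infty$, so suppose $\dim\Lambda<\infty$. Then $Z\cap\Lambda^\perp=P_{\Lambda^\perp}Z$ is unbounded. Otherwise every $x\in\Lambda^\perp$ would satisfy
$$\sum_{i\in\mathcal S\setminus E}|\langle x,g_i\rangle|=\sup_{y\in Z}|\langle x,y\rangle|<\infty,$$
contrary to (b). Choose $y_k\in Z\cap\Lambda^\perp$ such that $\|y_k\|\to\infty$ and $w_k=y_k/\|y_k\|$ converges weakly. For each $t>0$, eventually $tw_k\in Z$. As $Z$ is weakly closed, the limit lies in $\Lambda\cap\Lambda^\perp=\{0\}$. This proves the claim.

For large $k$, let $b$ be the normalized projection of $w_k$ onto $L^\perp$. Then some finite sum satisfies $\|\sum_Fc_ig_i-\frac\pi2b\|\le\varepsilon/2$, with $|c_i|\le1$. Take independent unimodular random scalars $z_i$ with means $c_i$. Then
$$\mathbb E\Big\|\sum_{i\in F}(z_i-c_i)g_i\Big\|^2\le\varepsilon^2/4,$$
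so some choice of the $z_i$ works. ∎

### Ordering one block

Let $\widetilde H=H\oplus\operatorname{span}\{\xi\}$, with $\|\xi\|=1$. For $v\in H$ put
$$D(v)=\xi v^*-v\xi^*.$$
This operator is skew-adjoint and real-linear in $v$, and $\|e^{D(v)}-e^{D(w)}\|\le\|v-w\|$. For a unit vector $b$, the operator $e^{\theta D(b)}$ rotates $b$ towards $\xi$ through the angle $\theta$ and fixes $\{b,\xi\}^\perp$. We write $\|\cdot\|_2$ for the Hilbert–Schmidt norm. Constants in this section, including those in $O(\cdot)$, are absolute.

Suppose $\frac12I\le R\le R'=R+gg^*\le I$ on $H$, and put $y=R^{-1/2}g$. Define $\Omega=\Omega(R,g)$ on $\widetilde H$ by
$$\Omega R'^{1/2}x=R^{1/2}x+\langle x,g\rangle\xi\quad(x\in H),\qquad\Omega\xi=\frac{\xi-y}{\sqrt{1+\|y\|^2}}. \tag{12}$$
The first formula maps $H$ isometrically onto $(\xi-y)^\perp$, so $\Omega$ is unitary. Moreover,
$$\|R'^{-1/2}-R^{-1/2}\|_2=O(\|g\|^2),\qquad\|\Omega-I-D(y)\|_2=O(\|g\|^2). \tag{13}$$
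The first estimate follows from the binomial series, since $\|(I-R')^p-(I-R)^p\|_2\le p2^{1-p}\|g\|^2$. The second follows from the first and (12).

**Lemma 9.** *There are absolute constants $\varepsilon_0\in(0,\frac14]$ and $C$ with the following property. Let $0<\varepsilon\le\varepsilon_0$ and let $b\in H$ be a unit vector. Suppose that $a_1,\dots,a_N\in H$ and the operator $R$ satisfy*
$$\sum\|a_t\|^2\le\varepsilon^2,\qquad\Big\|\sum a_t-\frac\pi2b\Big\|\le\varepsilon,\qquad(1-\varepsilon)I\le R\le R+\sum a_ta_t^*\le I.$$
*Then the $a_t$ can be renumbered so that, with*
$$R^{(t)}=R+\sum_{s\le t}a_sa_s^*,\qquad\Pi_t=\Omega(R^{(0)},a_1)\cdots\Omega(R^{(t-1)},a_t),$$
*we have $\|\Pi_t-e^{\theta_tD(b)}\|\le C\varepsilon$ for $0\le t\le N$, for some $\theta_t\in[0,\pi/2]$ with $\theta_N=\pi/2$.*

*Proof.* We choose the order greedily. After $t$ choices, let $v_t$ be the sum of the unused vectors. Put
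$$w_t=(R^{(t)})^{-1/2}v_t,\qquad\Delta_t=\Pi_te^{D(w_t)}-e^{D(w_0)},\qquad\Phi_t=\|\Delta_t\|_2^2+\operatorname{dist}(v_t,[0,v_0])^2,$$
where $[0,v_0]$ is the line segment. Then $\Phi_0=0$. We claim that if $t<N$ and $\Phi_t\le1$, some choice of the next vector gives
$$\Phi_{t+1}\le\Phi_t+C_1\|a_{t+1}\|^2. \tag{14}$$

Note that $\|v_t\|\le3$. Try an unused vector $a$, and write $y=(R^{(t)})^{-1/2}a$. By (13), $w_{t+1}=w_t-y+O(\|a\|^2)$.

The map $\mathcal E(w)=e^{D(w)}-I$ is given by an everywhere convergent power series in the Banach algebra of Hilbert–Schmidt operators. Its first two real derivatives are therefore bounded on bounded sets. Taylor's formula and (13) give, in Hilbert–Schmidt norm,
$$\Delta_{t+1}=\Delta_t+\ell(a)+O(\|a\|^2),\qquad\ell(a)=\Pi_t\big(D(y)e^{D(w_t)}-\mathcal E'(w_t)[y]\big).$$
This formula defines a real-linear map $\ell$ on all of $H$, with $\|\ell(a)\|_2=O(\|a\|)$. Differentiating $e^{sD(w)}$ at $s=1$ gives $\mathcal E'(w)[w]=D(w)e^{D(w)}$. Hence $\ell(v_t)=0$.

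Let $p$ be the point of $[0,v_0]$ nearest to $v_t$. Bounding the next distance by $\|v_t-a-p\|$, we obtain
$$\Phi_{t+1}\le\Phi_t+\lambda(a)+C_1\|a\|^2,\qquad\lambda(a)=2\operatorname{Re}\langle\ell(a),\Delta_t\rangle_2-2\operatorname{Re}\langle a,v_t-p\rangle.$$
Since the segment contains $0$, the nearest-point inequality gives $\operatorname{Re}\langle p,v_t-p\rangle\ge0$. Thus $\operatorname{Re}\langle v_t,v_t-p\rangle\ge0$, and so $\lambda(v_t)\le0$. But $\lambda$ is real-linear and $v_t$ is the sum of the unused vectors. One of them therefore has $\lambda(a)\le0$, which proves (14).

Choose $\varepsilon_0$ with $C_1\varepsilon_0^2\le1$. By induction, $\Phi_t\le C_1\varepsilon^2$ for all $t$. Thus $v_t=s_tv_0+O(\varepsilon)$ with $s_t\in[0,1]$, where we take $s_0=1$ and $s_N=0$. It follows that $w_t=s_t\frac\pi2b+O(\varepsilon)$, and
$$\Pi_t=e^{D(w_0)}e^{-D(w_t)}+O(\varepsilon)=e^{(1-s_t)\frac\pi2D(b)}+O(\varepsilon).\qquad∎$$

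### Proof of Proposition 7

**The enumeration.** Apply Lemma 8 repeatedly with $\varepsilon_k=2^{-k}\varepsilon_0$, $k\ge1$. This gives disjoint blocks $F_k$ and orthonormal vectors $b_k$. Set aside one new index at each stage, so that infinitely many indices remain unused. Multiplying $e_n$ by a unimodular scalar multiplies $g_n^{(m)}$ by that scalar and leaves the other auxiliary vectors unchanged. We may therefore assume that all $z_i=1$.

Put $n_0=0$ and $n_k=n_{k-1}-|F_k|$. Place $F_k$ in the positions $n_k<n\le n_{k-1}$, and the unused indices in the positions $n>0$. Let
$$R_n=I-\sum_{j\le n}g_jg_j^*.$$
The operator $R_{n_{k-1}}$ does not depend on the order inside the blocks, and it is at least $(1-\varepsilon_k)I$. Order $F_k$ by Lemma 9 with $R=R_{n_{k-1}}$, putting $a_t$ in position $n_{k-1}-t+1$.

Define unitaries on $\widetilde H$ by
$$V_0=I,\qquad V_{n-1}=V_n\,\Omega(R_n,g_n)\quad(n\le0).$$
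Then $V_{n_{k-1}-t}=V_{n_{k-1}}\Pi_t$, where $\Pi_t$ is the product belonging to block $k$.

**The limit at $-\infty$.** Let $\rho_k=e^{\frac\pi2D(b_k)}$, so that $\rho_kb_k=\xi$ and $\rho_k\xi=-b_k$. Put $Y_k=\rho_1\cdots\rho_k$. The restrictions $Y_k|_H$ converge strongly to the operator $Y$ given by
$$Yb_1=\xi,\qquad Yb_j=-b_{j-1}\quad(j\ge2),\qquad Y=I\ \text{ on }H\cap\{b_1,b_2,\dots\}^\perp.$$
This is a unitary from $H$ onto $\widetilde H$.

By Lemma 9, $\|V_{n_k}Y_k^{-1}-V_{n_{k-1}}Y_{k-1}^{-1}\|\le C\varepsilon_k$. So $V_{n_k}Y_k^{-1}$ converges in norm to a unitary of $\widetilde H$. Hence $V_{n_k}|_H$ converges strongly to a unitary $V$ from $H$ onto $\widetilde H$. For $x\in H$ and $n_k\le n\le n_{k-1}$, Lemma 9 also gives
$$\|V_nx-V_{n_{k-1}}x\|\le C\varepsilon_k\|x\|+2|\langle x,b_k\rangle|\longrightarrow0\qquad(k\to\infty).$$
Thus $V_n|_H\to V$ strongly as $n\to-\infty$.

**The realization.** For $n\le0$ define
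$$e_n=V^{-1}V_n\xi,\qquad T_n=V^{-1}V_nR_n^{1/2}.$$
Then $e_n$ is a unit vector in $H$, $\operatorname{ran}T_n=e_n^\perp$, and $T_n^*T_n=R_n$. Since $R_n\to I$ in norm, $T_n\to I$ strongly as $n\to-\infty$. By (12), $T_{n-1}=T_n+e_ng_n^*$. Therefore
$$T_{n-1}^*e_n=g_n,\qquad T_n=Q_nT_{n-1}. \tag{15}$$
The Bessel inequality gives $g_ng_n^*\le R_{n-1}$. So Lemma 6 extends $e_n$, $T_n$ and (15) inductively to all $n>0$.

Finally, let $m<\min(n,0)$. The vector $g_n^{(m)}=Q_m\cdots Q_{n-1}e_n$ lies in $e_m^\perp=\operatorname{ran}T_m$. By (15), $T_m^*g_n^{(m)}=T_{n-1}^*e_n=g_n$. Consequently
$$g_n^{(m)}=T_mR_m^{-1}g_n\longrightarrow g_n\qquad(m\to-\infty).\qquad∎$$

## 6. Sufficiency in Theorem 1, and consequences

**Case (a).** Put a unit vector first, and set $e_0=g_0$ and $T_0=Q_0$. Then apply Lemma 6 repeatedly.

**Case (c).** A weakly null sequence of unit vectors has a subsequence that is a Riesz sequence. Choose such a subsequence of $h_{i_k}/\|h_{i_k}\|$, omitting infinitely many indices. Place its indices in the positions $0,-1,-2,\dots$ and all the others in the positive positions. The closed spans of the tails of a Riesz sequence have trivial intersection, so this enumeration is regular. Also $\|g_n\|>\frac12$ for $n\le0$. Theorem 3(i) applies.

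**Case (b).** By Proposition 7 it remains to treat the case $\sum_{\mathcal S}\|g_i\|^2=\infty$. We use only this divergence. For every finite-rank orthogonal projection $P$, the Bessel inequality gives
$$\sum_i\|Pg_i\|^2\le\operatorname{rank}P. \tag{16}$$
Since $\|g_i\|^2\le\frac14$ on $\mathcal S$, we can inductively choose disjoint finite sets $F_k\subset\mathcal S$, $k\ge1$, leaving infinitely many indices unused, with
$$\tfrac14\le\sum_{i\in F_k}\|g_i\|^2\le\tfrac12,\qquad\sum_{i\in F_k}\|P_kg_i\|^2\le2^{-k-4}.$$
Here $P_k$ projects onto the span of the vectors in the earlier blocks.

For $i\in F_k$ write $g_i=(I-P_k)g_i+P_kg_i$. The first components from different blocks are orthogonal, so together they have Bessel bound $\frac12$. The second components have Bessel bound $\frac1{16}$. Thus the selected vectors have Bessel bound $(2^{-1/2}+\frac14)^2<1$, and their squared norms have infinite sum. Place them in the positions $n\le0$ and apply Theorem 3(ii). This completes the proof of Theorem 1. ∎

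**Proof of Corollary 2.** If $\sum\|g_i\|^2\|h_i\|^2=\infty$, then $\sum_{\mathcal S}\|g_i\|^2=\infty$ or $\sum_{\mathcal L}\|h_i\|^2=\infty$. The first case was just treated. In the second, apply (16) to the Bessel family $(h_i)$. For every finite-rank $P$ and every $\varepsilon>0$, infinitely many $i\in\mathcal L$ must satisfy $\|Ph_i\|<\varepsilon\|h_i\|$. Letting $P$ increase to $I$ and $\varepsilon$ decrease to $0$ gives (c).

Now consider a Parseval frame without unit vectors. If $\dim H<\infty$, then (b) fails, and (c) fails because $\mathcal L$ is finite by (16). If $I-G$ has finite rank, the $h_i$ lie in a finite-dimensional space, so (c) fails. Also $\sum\|h_i\|^2<\infty$, so $\mathcal S$ is finite and (b) fails. ∎

**Example 1: reordering can be necessary.** Let $0\le w\le1$ be a nonzero measurable function on the circle with normalized Lebesgue measure. Let $g_n=z^n\sqrt w$ in $L^2(\{w>0\})$, for $n\in\mathbb Z$. The $h_n$ have the same Gram matrix as $z^n\sqrt{1-w}$. By the Szegő–Kolmogorov theorem, regularity is equivalent to
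$$w=1\text{ a.e.}\qquad\text{or}\qquad\int\log(1-w)>-\infty.$$
By Theorem 3, this is exactly the condition for realizability in the natural order. In particular, the Parseval frame of exponentials on a set of measure strictly between 0 and 1 is not realizable in its natural order. By Corollary 2, it is realizable in another order.

**Example 2: the square-summable case goes both ways.** On $\ell^2(\mathbb N)$ let $v_i=4^{-i}$, $i\ge1$, and $S=vv^*+\operatorname{diag}(v_i^2)$. This positive injective operator has trace $2/15$. Write $S=\sum\kappa_k\phi_k\phi_k^*$ in an orthonormal eigenbasis. The vectors $(I-S)^{1/2}\delta_i$, together with $N_k$ copies of $\sqrt{\kappa_k/N_k}\,\phi_k$ for each $k$, form a Parseval frame without unit vectors.

The first group is $\mathcal L$. Its vectors $h_i/\|h_i\|$ have pairwise inner products $\frac12$, so (c) fails. Moreover
$$X=\Big\{x:\sum_k\sqrt{N_k\kappa_k}\,|\langle x,\phi_k\rangle|<\infty\Big\}.$$
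If all $N_k=1$, then $X=H$, and no enumeration is realizable, although both the dimension and the excess are infinite. If all $N_k\ge1/\kappa_k$, then (b) holds and a realizable enumeration exists.

## 7. Proof of Theorem 4

Suppose $P_0,\dots,P_{n-1}$ satisfy the required identities. Put $T=T_{n-1}$, $M=\overline{\operatorname{ran}}\,T$ and $N=M^\perp=\ker T^*$. Then $T^*T=R_{n-1}$, so $T=VR_{n-1}^{1/2}$ with $V$ unitary from $\overline{\operatorname{ran}}\,R_{n-1}$ onto $M$. A projection $P$ satisfies $T^*PT=A_n$ exactly when its compression to $M$ is $C=VC_nV^*$.

Such a projection exists if and only if
$$\operatorname{rank}(C-C^2)\le\dim N. \tag{17}$$
Indeed, the corner $Y:M\to N$ of any such $P$ satisfies $Y^*Y=C-C^2$, which gives (17). Conversely, under (17) there is a partial isometry $J:M\to N$ with initial space $\overline{\operatorname{ran}}(C-C^2)$. The operator
$$B=C^{1/2}+J(I-C)^{1/2}:M\to H$$
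satisfies $B^*B=\mathbf 1_{(0,1]}(C)$. So $P=BB^*$ is a projection, and its compression to $M$ is $C$.

For every projection $P$ with this compression, we have
$$\ker\big(T^*(I-P)\big)=\operatorname{ran}P\oplus(N\cap\ker P),\qquad\operatorname{ran}P=\overline{PN}\oplus(M\cap\operatorname{ran}P).$$
Here $M\cap\operatorname{ran}P=\ker(I-C)$, and $\dim\overline{PN}+\dim(N\cap\ker P)=\dim N$. Therefore
$$\dim\ker T_n^*=\dim\ker T_{n-1}^*+\dim\ker(I-C_n),$$
whichever admissible $P_n$ is chosen. Since $T_{-1}=I$, the right side of (17) always equals $\sum_{j<n}\dim\ker(I-C_j)$. Induction on $n$ proves both directions. ∎
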